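\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern,mathrsfs,amsmath,amssymb,enumitem,booktabs}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label={\upshape(\arabic*)},topsep=.7ex,leftmargin=*}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{terminology}{Terminology}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\FF}{\mathbf F}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\sX}{\mathscr X}
\newcommand{\kbar}{\overline{k}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}

\title[Campana points via four points on a line]
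{Weak approximation for Campana points\\ via four points on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short common proof of Wei's three theorems on weak
approximation for Campana points on projective spaces. The main step is
the case of the projective line with four boundary points of coefficient
$1/2$, which we settle by multiplication on an elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the approximation theorems of Wei \cite{Wei} for
Campana points. Throughout, $k$ is a number field, $X=\PP^n_k$, and
\[
 D=\sum_i\left(1-\frac1{n_i}\right)D_i
\]
is an orbifold divisor: the $D_i$ are distinct prime divisors over $k$,
and the multiplicities $n_i\geq2$ are integers. Take a finite set
$S\supseteq\Omega_k^\infty$ and a proper flat model $\sX$ of $X$ over
$\OO_S$. For $v\notin S$, the local Campana space $\CC_v\subset X(k_v)$
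consists of the points whose intersection multiplicity with the closure
of each $k_v$-irreducible component of each $D_i$ lies in
$\{0\}\cup[n_i,\infty]$. For $v\in S$ it is all of $X(k_v)$. These are
the conventions of \cite{NS,Wei}. We say that $(X,D)$ satisfies
\emph{Campana weak approximation} if, for every choice of $S$ and $\sX$,
the points of $(X\setminus\Supp D)(k)$ which lie in all $\CC_v$ are dense
in $\prod_v\CC_v$.

Campana's conjectures predict that such points are potentially dense
when the pair is smooth and log Fano \cite{Cam05,Cam11}. The study of
their weak approximation was begun by Nakahara and Streeter \cite{NS}.
Their results cover up to $n+1$ general hyperplanes with any
multiplicities, $n+2$ general hyperplanes with multiplicity two, and a
boundary of degree two on $\PP^1$. The case of one smooth quadric is due
to Mitankin, Nakahara and Streeter \cite{MNS}. Wei went beyond these
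cases in three theorems. The first is the following
\cite[Theorem~1.1]{Wei}.

\begin{thm}\label{thm:line}
If $D$ is an orbifold divisor on $\PP^1_k$ with $\deg D<2$, then
$(\PP^1_k,D)$ satisfies Campana weak approximation.
\end{thm}

We obtain the other two under weaker hypotheses.

\begin{thm}\label{thm:hyperplanes}
For $n\geq2$ and any $n+3$ distinct $k$-hyperplanes $E_i\subset\PP^n_k$,
the pair $(\PP^n_k,\frac12\sum_iE_i)$ satisfies Campana weak
approximation.
\end{thm}

For hyperplanes in general position this is \cite[Theorem~1.2]{Wei}.

\begin{thm}\label{thm:quadrics}
For $n\geq1$ and any reduced hypersurface $B\subset\PP^n_k$ of degree at
most four, the pair $(\PP^n_k,\frac12B)$ satisfies Campana weak
approximation.
\end{thm}

When $n\geq2$ and $B$ is the union of two transverse smooth quadrics,
this is \cite[Theorem~1.3]{Wei}.

In \cite{Wei} each theorem has its own family of covers. For the line
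they come from uniformization of spherical orbifolds, descent and
non-abelian twisting. In higher dimension they are intersections of two
quadrics. There the argument relies on the approximation theorems of
Salberger--Skorobogatov, Colliot-Th\'el\`ene--Skorobogatov and
Colliot-Th\'el\`ene--Sansuc--Swinnerton-Dyer, on computations with Brauer
groups, and on strong approximation off a subset of codimension two.

We use none of these. Instead we treat one pair just outside the log Fano
range, namely $\PP^1$ with four points of multiplicity two.
Theorems~\ref{thm:hyperplanes} and~\ref{thm:quadrics} follow by
restriction to a line, and Theorem~\ref{thm:line} follows by writing down
two explicit maps. If the four points are the roots of a quartic $h$,
then a rational approximation $a$ lifts to a point on the curve
$h(a)y^2=h(x)$. Multiplying this point by an odd integer $\ell$ preserves
the square class of $h(x)$, and repairs the Campana condition at the
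places dividing $\ell$. It remains to choose $\ell$ so that the multiple
returns close to its starting point. The only inputs are weak
approximation for $k$, Hensel's lemma, the basic structure of elliptic
curves over local fields \cite[Chapters~IV, VI, VII]{Sil}, and elementary
analysis.

Several of the ideas have earlier sources. Choosing a twist with a
rational point above $a$, and then correcting the new bad places, is the
strategy of \cite{Wei}. Lemma~\ref{lem:model} is a variant of the
comparison between strong and weak approximation in \cite{WeiM}.
Lemma~\ref{lem:curves} is a form of the reduction to rational curves in
\cite[\S\S2.2 and~3]{WeiQ}. Multiples of points on elliptic curves were
used to construct powerful numbers by Bajpai, Bennett and Chan \cite{BBC}
and by Walsh \cite{Walsh}; the gain of a factor $p$ on multiplying by $p$
is explicit in the latter. Lemma~\ref{lem:torus} combines Weyl's
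averaging argument with the divided differences from D\"orge's proof of
Hilbert's irreducibility theorem \cite{Dorge}.
Section~\ref{sec:prelim} proves these three lemmas, and each of the
remaining sections proves one theorem.

\begin{terminology}
The set of archimedean places is $\Omega_k^\infty$, and $\OO_S$ is the
ring of $S$-integers. For a finite set $T$ of places put
$k_T=\prod_{v\in T}k_v$, and put $k_\infty=k\otimes_{\QQ}\RR$. At a
finite place $v$ we have the valuation ring $\OO_v$ and residue field
$\FF_v$. We fix an embedding $\kbar\subset\overline{k_v}$ and extend the
normalized valuation $\ord_v$ of $k_v$ to $\overline{k_v}$.
``Almost all'' means all but finitely many.
\end{terminology}

\section{Preliminaries}\label{sec:prelim}

We first remove the model from the problem. Choose irreducible forms
$F_j$ over $\kbar$ defining the geometric components of $\Supp D$, and
let $m_j$ be their multiplicities. For finite $v$, define the open set
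\[
 \GG_v(D)=\{x\in X(k_v):\ord_vF_j(x)\in\{0\}\cup[m_j,\infty]
 \text{ for all }j\},
\]
where $x$ is written in primitive $\OO_v$-coordinates. Rescaling the
$F_j$ or changing coordinates alters $\GG_v(D)$ for only finitely many
$v$. Any given point of $X(k)$, on the boundary or not, lies in
$\GG_v(D)$ for almost all $v$.

Call $D$ \emph{approximable} if every finite set of places is contained
in a finite set $T\supseteq\Omega_k^\infty$ for which
\begin{equation}\label{eq:dense}
 \{x\in X(k):x\in\GG_v(D)\text{ for all }v\notin T\}
 \quad\text{is dense in }X(k_T).
\end{equation}
Clearly, if $D\leq D'$ and $D'$ is approximable, then so is $D$.

\begin{lem}\label{lem:model}
If $D$ is approximable, then $(X,D)$ satisfies Campana weak
approximation.
\end{lem}

\begin{proof}
Fix $S$ and $\sX$. Each $\CC_v$ is open, since for $v\notin S$ membership
depends only on the reduction of a point of $\sX(\OO_v)=X(k_v)$ modulo a
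fixed power of the maximal ideal. For almost all $v$ we have
$\sX_{\OO_v}=\PP^n_{\OO_v}$, and the $F_j$ are primitive at $v$. By
Gauss's lemma, the closure of a $k_v$-component of $D_i$ is then defined
by a unit times a product of forms $F_j$ with $m_j=n_i$. Hence
$\GG_v(D)\subset\CC_v$ for almost all $v$.

Let $\prod_vV_v$ be a nonempty basic open subset of $\prod_v\CC_v$.
Choose $T$ satisfying \eqref{eq:dense} and so large that
$V_v=\CC_v\supset\GG_v(D)$ for $v\notin T$. Now apply \eqref{eq:dense} to
the nonempty open set $\prod_{v\in T}(V_v\setminus\Supp D)$.
\end{proof}

Let $\Delta$ be an orbifold divisor on $\PP^1_k$. Write $\mu(Q)$ for its
multiplicity at a geometric point $Q$, with $\mu(Q)=1$ off the support.
A $k$-morphism $f:\PP^1\to X$ whose image is not contained in $\Supp D$
is an \emph{orbifold morphism} $(\PP^1,\Delta)\to(X,D)$ if
$\mu(Q)\ord_Q(F_j\circ f)\geq m_j$ for every $j$ and every zero $Q$ of
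$F_j\circ f$; see \cite{Cam11}.

\begin{lem}\label{lem:curves}
Let $U\subset X$ be a dense open subset and
$T_0\supseteq\Omega_k^\infty$ a finite set of places. Suppose that for
each $a\in U(k)$ there are an approximable $\Delta$ and an orbifold
morphism $f:(\PP^1,\Delta)\to(X,D)$ with $a\in f(\PP^1(k))$ and
\begin{equation}\label{eq:local}
 f(\PP^1(k_v))\cap\GG_v(D)\ne\varnothing\qquad(v\notin T_0).
\end{equation}
Then $D$ is approximable. Condition \eqref{eq:local} holds for a suitable
$T_0$ whenever $f(\PP^1(k))$ contains a point $b$ independent of $a$.
\end{lem}

\begin{proof}
Let $T\supseteq T_0$ be finite, and let $V=\prod_{v\in T}V_v$ be nonempty
and open in $X(k_T)$. By weak approximation choose $a\in U(k)\cap V$, and
take the corresponding $f$ and $\Delta$. Represent $f$ by binary forms
with no common zero, and factor $F_j\circ f=c_j\prod_QL_Q^{e_{jQ}}$ into
linear forms over $\kbar$. For almost all $v$, the map $f$ sends
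primitive vectors to primitive vectors, the $c_j$ are units, and the
$L_Q$ have integral coefficients in an unramified extension of $k_v$. For
such $v$ and $t\in\GG_v(\Delta)$, each $\ord_vL_Q(t)$ is zero or at least
$\mu(Q)$. So $\ord_vF_j(f(t))$ is zero or at least $m_j$; that is,
$f(\GG_v(\Delta))\subset\GG_v(D)$.

Choose $T'\supseteq T$ containing the exceptions to this inclusion and
satisfying \eqref{eq:dense} for $\Delta$. There is then a point
$t\in\PP^1(k)$ which lies in the nonempty open sets $f^{-1}(V_v)$ for
$v\in T$ and $f^{-1}(\GG_v(D))$ for $v\in T'\setminus T$, and in
$\GG_v(\Delta)$ for $v\notin T'$. Its image lies in $V$ and in $\GG_v(D)$
for all $v\notin T$. The last assertion holds because $b\in\GG_v(D)$ for
almost all $v$.
\end{proof}

The next lemma will handle the archimedean places.

\begin{lem}\label{lem:torus}
Let $u(s)=\sum_{i=-\infty}^{\kappa}u_is^i$, with $u_i\in\RR^r$ and
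$\kappa\geq0$, converge for large $s$. Suppose that $\lambda\cdot u$ is
not a polynomial for any nonzero $\lambda\in\ZZ^r$. Let
$W\subset\RR^r/\ZZ^r$ be nonempty and open, and let $M\geq1$. Then there
are arbitrarily large integers $N\equiv1\pmod M$ such that
$\xi+\ZZ u(N)$ meets $W$ for every $\xi\in\RR^r/\ZZ^r$.
\end{lem}

\begin{proof}
By Weierstrass approximation there is a real trigonometric polynomial
$\psi$ which has positive mean and is negative outside $W$. Let
$\Phi\subset\ZZ^r$ be its finite set of nonzero frequencies. If
$\lambda\cdot u(N)\notin\ZZ$ for all $\lambda\in\Phi$, then summing
geometric series shows that $J^{-1}\sum_{j=1}^J\psi(\xi+ju(N))$ tends to
the mean of $\psi$. Hence $\xi+\ZZ u(N)$ meets $W$.

If the lemma fails, then for every large $N\equiv1\pmod M$ some
$\lambda\in\Phi$ has $\lambda\cdot u(N)\in\ZZ$. Among any
$(\kappa+1)|\Phi|+1$ consecutive such $N$, there are
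$N_0<\dots<N_{\kappa+1}$ sharing the same $\lambda$. Put
$w=\lambda\cdot u$. The mean value theorem for divided differences gives
\[
 \sum_i\frac{w(N_i)}{\prod_{j\ne i}(N_i-N_j)}
 =\frac{w^{(\kappa+1)}(s)}{(\kappa+1)!}
 \qquad\text{for some }s\geq N_0.
\]
The left side is a rational number with bounded denominator. For each
$\lambda\in\Phi$, the derivative $w^{(\kappa+1)}$ is a nonzero series in
negative powers of $s$. So the right side is nonzero for large $N_0$ and
tends to zero, a contradiction.
\end{proof}

\section{The projective line}\label{sec:line}

\subsection{Multiplication on a double cover}\label{subsec:mult}
Let $h\in k[x]$ be a monic separable quartic with zero locus
$B\subset\PP^1$, and put $D=\frac12B$. Call a finite place $v$
\emph{good} if $v\nmid2$ and $h$ is $v$-integral with unit discriminant.
At a good place the roots of $h$ are integral and have distinct
reductions, so
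\begin{equation}\label{eq:squareful}
 \GG_v(D)=\{x\in k_v:\ord_vh(x)\ne1\}\cup\{\infty\}.
\end{equation}

For a nonzero $\delta$ in a field containing $k$, let $C_\delta$ be the
smooth projective genus-one curve $\delta y^2=h(x)$, with involution
$\iota(x,y)=(x,-y)$. For an odd integer $\ell$, define
$[\ell]:C_\delta\to C_\delta$ by
\begin{equation}\label{eq:mult}
 [\ell]P=P+\frac{\ell-1}{2}\,(P-\iota P),
\end{equation}
where $P-\iota P$ is a point of the Jacobian, acting by translation. If a
ramification point of $x$ is taken as origin, then $\iota=-1$ and
$[\ell]$ is multiplication by $\ell$. Thus $[\ell]$ commutes with $\iota$
and induces a map $\varphi_\ell:\PP^1\to\PP^1$, the classical Latt\`es
map, with
\[
 x([\ell]P)=\varphi_\ell(x(P)).
\]
Rescaling $y$ shows that $\varphi_\ell$ is independent of $\delta$.
Taking $\delta=1$ shows that it is defined over $k$.

\begin{lem}\label{lem:repair}
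Let $v$ be good, let $z\in k_v$ with $h(z)\ne0$, and let $\ell$ be odd.
If $\ord_vh(z)\leq0$ or $v\mid\ell$, then $\varphi_\ell(z)\in\GG_v(D)$.
\end{lem}

\begin{proof}
If $\ord_vh(z)\leq0$, then this valuation is $0$ or $4\ord_vz$, hence
even. Since $[\ell](z,1)$ is a $k_v$-point of $C_{h(z)}$, either
$\varphi_\ell(z)=\infty$ or $h(\varphi_\ell(z))$ is $h(z)$ times a
square. Now use \eqref{eq:squareful}.

If $\ord_vh(z)>0$, then $z$ is congruent to a root $\varepsilon\in\OO_v$
of $h$, by Hensel's lemma. With origin $(\varepsilon,0)$, the curve $C_1$
is an elliptic curve with good reduction. Since $h'(\varepsilon)$ is a
unit, $y$ is a parameter for its formal group, on which $[\ell]$ is
therefore given by a series in $\ell y+y^2\OO_v[[y]]$. The point
$P=(z,\sqrt{h(z)})$ reduces to the origin, and $\ord_vy(P)\geq1/2$. As
$v\mid\ell$, we get $\ord_vy([\ell]P)\geq1$. This says that
$\ord_vh(\varphi_\ell(z))\geq2$.
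\end{proof}

\subsection{Four boundary points}

\begin{prop}\label{prop:four}
If $B\subset\PP^1_k$ is a reduced divisor of degree at most four, then
$D=\frac12B$ is approximable.
\end{prop}

\begin{proof}
After adding rational points to $B$ and changing coordinates, we are in
the setting of \S\ref{subsec:mult}. Let $T$ be any finite set containing
the archimedean places and those which are not good. Let
$V=\prod_{v\in T}V_v$ be nonempty and open in $\PP^1(k_T)$. We shall find
the required point of $V$ in the form $\varphi_\ell(a+c/N)$.

\smallskip
\noindent\emph{Choice of $a$.}
Take $a\in k\cap V$ with $h(a)\ne0$, and regard $C=C_{h(a)}$ as an
elliptic curve with origin $(a,1)$. For each finite $v\in T$, choose an
open subgroup $H_v\subset C(k_v)$ with $x(H_v)\subset V_v$. Let $A$ be
the identity component of $C(k_\infty)$. Integration of $dx/y$ identifies
$A$ with the quotient of $k_\infty$ by a lattice. Let $W\subset A$ be the
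inverse image of $\prod_{v\mid\infty}V_v$ under $x$; it is open and
contains the origin. The open subgroup $H=A\times\prod H_v$ has finite
index in the compact group $C(k_T)$. Let $M\geq1$ be divisible by this
index and by the residue characteristics of all finite places of $T$. In
particular $M$ is even.

\smallskip
\noindent\emph{Choice of $c$.}
For small $t$ in any completion, put
$P(t)=\bigl(a+t,\sqrt{h(a+t)/h(a)}\bigr)$, with the square root close to
$1$. This is a point of $C$ close to the origin. By weak approximation,
choose $c\in k^\times$ such that:
\begin{enumerate}
\item for finite $v\in T$, the map $P$ is defined on $c\OO_v$ and sends
it into $H_v$;
\item for $v\notin T$ dividing $M$, we have $\ord_vc<\min(0,\ord_va)$;
\item the conjugates $g^\sigma$ of the polynomial $g(t)=h(a+ct)/h(a)$
under the embeddings $\sigma:k\to\mathbf C$ are pairwise coprime.
\end{enumerate}
The roots of $g^\sigma$ are fixed nonzero numbers divided by $\sigma(c)$.
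So (3) only requires $c$ to avoid finitely many proper real subspaces of
$k_\infty$, and is compatible with (1) and (2).

\smallskip
\noindent\emph{Choice of $N$.}
Take an integer $q\geq1$ such that the polynomial $qs^4h(a+c/s)$ has
algebraic integer coefficients, and let $G(s)\in\ZZ[s]$ be its norm from
$k$ to $\QQ$. Then $G\ne0$. For small real $t$, let
$\gamma(t)\in k_\infty$ be an analytic lift of
$M\bigl(P(ct)-\iota P(ct)\bigr)\in A$. Then $\gamma'(t)=2Mc/\sqrt{g(t)}$.
Every nonzero real linear form $\lambda$ on $k_\infty$ can be written as
$\sum_\sigma\lambda_\sigma\sigma$ with complex $\lambda_\sigma$ not all
zero, and
\[
 (\lambda\circ\gamma)'(t)
 =2M\sum_\sigma\frac{\lambda_\sigma\sigma(c)}{\sqrt{g^\sigma(t)}}.
\]
By (3), analytic continuation around one root of $g^\sigma$ changes the
sign of the term indexed by $\sigma$ and fixes the others. Hence
$\lambda\circ\gamma$ is not a rational function, and
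Lemma~\ref{lem:torus} applies to $u(s)=G(s)\gamma(1/s)$. It gives
$N\equiv1\pmod M$ such that every coset of $\ZZ u(N)$ in $A$ meets $W$.
Put $z=a+c/N$ and $R=P(c/N)\in C(k_T)$. Taking $N$ large and using (1),
we have $h(z)\ne0$ and $R\in H$.

\smallskip
\noindent\emph{Choice of $\ell$.}
Let $d$ be the product of the distinct primes lying under the places
$v\notin T$ with $\ord_vh(z)>0$. Each such place divides the algebraic
integer $qN^4h(z)$, so $d$ divides $G(N)$. If $v\notin T$ divides $M$,
then $\ord_vz<0$ by (2), so $\ord_vh(z)<0$. Hence $d$ is prime to $2M$.
Choose $\ell_0\equiv1\pmod{2M}$ divisible by $d$, and consider
\[
 \ell=\ell_0+2jMG(N),\qquad j\in\ZZ.
\]
All these $\ell$ are divisible by $d$, so Lemma~\ref{lem:repair} gives
$\varphi_\ell(z)\in\GG_v(D)$ for every $v\notin T$. They are congruent to
$1$ modulo $2M$, so \eqref{eq:mult} gives $[\ell]R\in H$. By the same
formula, the component of $[\ell]R$ in $A$ is that of $[\ell_0]R$ plus
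$ju(N)$. For some $j$ it lies in $W$, and then the rational point
$\varphi_\ell(z)=x([\ell]R)$ lies in $V$.
\end{proof}

\subsection{Two boundary points}\label{subsec:two}
A Galois-stable pair of geometric points of $\PP^1$ determines a
quadratic \'etale $k$-algebra $K$, with involution $z\mapsto\bar z$. We
can identify $\PP^1$ with the projective line $\PP(K)$ of the $k$-vector
space $K$ so that the pair is given by $z\bar z=0$. Multiplication by
$K^\times$ fixes the pair and is transitive on the other rational points.
Over $\kbar$ we regard $z$ and $\bar z$ as homogeneous coordinates, so
that the pair becomes $\{0,\infty\}$ in the coordinate $\zeta=z/\bar z$.

The following case is known from \cite{NS}; one formula suffices to prove
it.

\begin{prop}\label{prop:two}
An orbifold divisor $D$ on $\PP^1_k$ with at most two geometric boundary
points is approximable.
\end{prop}

\begin{proof}
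The zero divisor is approximable by weak approximation. In general,
enlarge $D$ to a pair as above with equal multiplicities $m$. For
$a\in K^\times$ with $a\ne\bar a$, define $f:\PP^1\to\PP(K)$ by
\[
 f(t)=(1+ta)^{m+1}(1-t\bar a)^m,\qquad\text{so that}\qquad
 \zeta\circ f=\frac{(1+ta)^{m+1}(1-t\bar a)^m}
                   {(1+t\bar a)^{m+1}(1-ta)^m}.
\]
There is no cancellation in this fraction, so all its zeros and poles
have order at least $m$. Thus $f$ is an orbifold morphism from
$(\PP^1,0)$. In $\PP(K)$ we have $f(\infty)=a$ and $f(0)=1$, so
Lemma~\ref{lem:curves} applies with $b=1$.
\end{proof}

\subsection{Three boundary points}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
By Lemma~\ref{lem:model}, it is enough to show that $D$ is approximable.
Since $\deg D<2$, there are at most three geometric boundary points, and
if there are three then the reciprocals of their multiplicities have sum
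greater than $1$. Propositions~\ref{prop:four} and~\ref{prop:two} leave
only the signatures $(m_0;m_1,m_2)$ in the first column below.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Signature of $D$ & $e$ & Signature of $\Delta$\\
\midrule
$(m;2,2)$, $m\geq3$ & $2$ & $(m,m)$\\
$(2;3,3)$ & $3$ & $(2,2,2)$\\
$(2;3,4)$, $(2;3,5)$ & $3$ & $(2,2,2,2)$\\
\bottomrule
\end{tabular}
\end{center}
The multiplicity $m_0$ occurs only once, so its point is rational. Use
the other two points to identify $\PP^1$ with $\PP(K)$ as in
\S\ref{subsec:two}, placing the rational point at $1$. The boundary forms
are then $z-\bar z$, $z$ and $\bar z$.

For $a\in K^\times$, define $f:\PP(K)\to\PP(K)$ by $f(z)=az^e$, with $e$
as in the table. It sends $1$ to $a$, fixes $\zeta=0$ and $\zeta=\infty$,
and is totally ramified at these two points. Let $\Delta$ have
multiplicities $\lceil m_1/e\rceil$ and $\lceil m_2/e\rceil$ there, and
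multiplicity $m_0$ at the $e$ points of $f^{-1}(1)$. Then $\Delta$ is
defined over $k$, and $f:(\PP^1,\Delta)\to(\PP^1,D)$ is an orbifold
morphism. By the last column and Propositions~\ref{prop:four}
and~\ref{prop:two}, $\Delta$ is approximable.

To apply Lemma~\ref{lem:curves}, it remains to check \eqref{eq:local}.
Discarding finitely many places independently of $a$, we may assume that
$v\nmid6$, that $K$ is unramified at $v$, and that the integral vectors
are the integers of $K_v=K\otimes_kk_v$. If $v$ splits in $K$, the fixed
point $\zeta=0$ of $f$ is $k_v$-rational and lies in $\GG_v(D)$.
Otherwise, scale $a$ by $k_v^\times$ to be a unit of the field $K_v$. If
$a-\bar a$ is a unit, then $f(1)=a\in\GG_v(D)$. If not, the residue of
$a$ lies in $\FF_v$, and after a further scaling it equals $1$. By
Hensel's lemma, $az^e=1$ then has a solution in $K_v$. So
$f(\PP^1(k_v))$ contains the point $1\in\GG_v(D)$.
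\end{proof}

\section{Hyperplane arrangements}\label{sec:hyperplanes}

\begin{lem}\label{lem:lines}
Let $B\subset X$ be a reduced hypersurface and let $b\in X(k)$. Suppose
that every $k$-line through $b$ which is not contained in $B$ meets $B$
in at most four geometric points. Then $(X,\frac12B)$ satisfies Campana
weak approximation.
\end{lem}

\begin{proof}
For a rational point $a\ne b$ outside $B$, let $f:\PP^1\to X$ parametrize
the line through $a$ and $b$, and put
$\Delta=\frac12f^{-1}(B)_{\mathrm{red}}$. Then $f$ is an orbifold
morphism, and $\Delta$ is approximable by Proposition~\ref{prop:four}.
Apply Lemmas~\ref{lem:curves} and~\ref{lem:model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperplanes}]
Choose a rational point $b\in E_1\cap\dots\cap E_n$. A line through $b$
lying in none of the $E_i$ meets the first $n$ hyperplanes only at $b$,
and each of the other three in one point. So Lemma~\ref{lem:lines}
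applies.
\end{proof}

\section{Two quadrics and other quartics}\label{sec:quadrics}

\begin{proof}[Proof of Theorem~\ref{thm:quadrics}]
A line not contained in $B$ meets it in at most $\deg B\leq4$ points. So
Lemma~\ref{lem:lines} applies with any $b\in X(k)$.
\end{proof}

\end{document}
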